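\documentclass[a4paper,twoside,english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}

\title[A short proof of Hindes's factorization theorem]{A short proof of Hindes's theorem on the factorization of iterates of $x^d+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be a number field satisfying the $abc$-conjecture, let $\alpha\in K$, and let $f(x)=x^d+c\in K[x]$. Hindes proved that, for many $c$ and $d$, each polynomial $f^n(x)-\alpha$ has at most $\tau(d)$ irreducible factors. We give a short proof in which one estimate, applied over $K$ itself, handles every factor of $f(x)-\alpha$. The same estimate gives the function field version of the theorem. It also shows that the constant in the hypothesis $\varphi(d)>C_1d$ may be taken arbitrarily small.
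\end{abstract}
\maketitle

\section{Introduction}
Given a polynomial $f$ over a field $K$ and a point $\alpha\in K$, the pair $(f,\alpha)$ is called \emph{eventually stable} if the number of irreducible factors of $f^n(x)-\alpha$ over $K$ stays bounded as $n\to\infty$. This property is an input to results on arboreal Galois representations \cite{BDGHT}, on prime divisors of orbits \cite{HJM}, and on integral points in backward orbits \cite{JL,Sookdeo}. Jones and Levy \cite{JL} conjectured that over number fields it holds whenever $\alpha$ is not periodic, but Tucker and Zhu \cite{TZ} have observed that $(x^6,-1)$ is a counterexample. For $f(x)=x^d+c$ of large degree, Hindes \cite[Theorem 1.1 and Remark 1.4]{Hindes} deduced a uniform bound from the $abc$-conjecture. The purpose of this note is to give a simpler proof of his theorem.

We write $h$ for the absolute logarithmic Weil height, $\varphi$ for Euler's function, and $\tau(d)$ for the number of positive divisors of $d$.

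\begin{thm}[Hindes]\label{thm:main}
Let $K$ be a number field satisfying the $abc$-conjecture and let $\alpha\in K$. There are constants $0<C_1<1$ and $C_2$, depending only on $K$ and $\alpha$, with the following property. Suppose that $f(x)=x^d+c$, with $d\geq2$ and $c\in K$, satisfies
\begin{enumerate}
\item[\textup{(1)}] $\varphi(d)>C_1d$,
\item[\textup{(2)}] every prime dividing $d$ exceeds $C_2$,
\item[\textup{(3)}] $f(\alpha)\neq\alpha$,
\item[\textup{(4)}] $h(c)>0$ and $h(c-\alpha)>0$.
\end{enumerate}
Then for every $n\geq1$ the polynomial $f^n(x)-\alpha$ has at most $\tau(d)$ irreducible factors over $K$. More precisely, it has $\tau(m)$ of them, where $m$ is the largest divisor of $d$ for which $\alpha-c$ is an $m$th power in $K$.
\end{thm}

\begin{rem}\label{rem:anyC1}
Both in \cite{Hindes} and in our proof, $C_1$ is chosen close to $1$. In fact the theorem holds for \emph{every} $C_1\in(0,1)$, with $C_2$ depending also on $C_1$. We prove this refinement at the end of Section \ref{sec:proofs}.
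\end{rem}

The argument also recovers the unconditional theorem for function fields \cite[Theorem 1.6]{Hindes}, with an explicit constant.

\begin{thm}[Hindes]\label{thm:ff}
Let $K$ be the function field of a curve of genus $g_K$ over a field of characteristic zero, and let $\alpha\in K$. Suppose that $f(x)=x^d+c\in K[x]$, with $d\geq 2$, satisfies \textup{(3)} and \textup{(4)}, and that every prime dividing $d$ exceeds $18h(\alpha)+4g_K+61$. Then for every $n\geq1$ the polynomial $f^n(x)-\alpha$ has at most $d$ irreducible factors over $K$.
\end{thm}

The proof in \cite{Hindes} is the only earlier proof of Theorem \ref{thm:main} that we know. It first treats irreducible $f-\alpha$ separately. Otherwise it factors $f-\alpha$ over a cyclotomic extension, using Schinzel's theorem on abelian binomials \cite{Schinzel}. It then studies the iterates over the fields $K(\zeta)$ in three cases, the first with three subcases, by means of the Fermat--Catalan bound of Doyle and Hindes \cite[Proposition 2.3]{DH}. Finally it descends to $K$.

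We instead apply the irreducibility test directly to the factors over $K$. One statement, Proposition \ref{prop:abc}, then replaces all of the height estimates: a large factor of a binomial cannot take a $p$th power value at a point of comparatively large height. The separate irreducible case, the iteration over cyclotomic fields, and the descent are no longer needed, nor are Schinzel's theorem and the Fermat--Catalan bound. Apart from $abc$, the proof of Theorem \ref{thm:main} quotes only textbook facts.

Several ideas come from the earlier work. The strategy of using $abc$ to exclude powers along the critical orbit is that of \cite{DH,Hindes}, and our count of radicals is of the kind made in \cite[Proposition 2.3]{DH}. The idea of completing a factor to a binomial, at the price of a cofactor of small height, is from Case (3) of the proof in \cite{Hindes}. The identities \eqref{eq:linear} appear in Case (1) there, and the lower bound for $h(f^n(0))$ is \cite[Lemma 2.4]{Hindes}. Proposition \ref{prop:test} is standard; compare \cite[Theorem 5.1]{DH}. The fixed point argument in Lemma \ref{lem:binomial} is the familiar device behind Sah's lemma in group cohomology. We prove all of these steps below.

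\section{Proofs}\label{sec:proofs}
Fix $K$ and $\alpha$ as in Theorem \ref{thm:main}, and let $\delta_K$ be the discriminant of $K$. On $\overline K$ we have
\[
h(x^n)=|n|h(x),\qquad h(xy)\leq h(x)+h(y),\qquad h(x\pm y)\leq h(x)+h(y)+\log2,
\]
and by Northcott's theorem there is a least positive value $h_0$ of $h$ on $K$; see \cite[Chapter 1]{BG}. For $x\in K^*$ put
\[
\rad(x)=\frac1{[K:\mathbb Q]}\sum_{v_{\mathfrak p}(x)>0}\log N(\mathfrak p),
\]
the sum being over prime ideals. Then $\rad(x)\leq h(x)$, $\rad(xy)\leq\rad(x)+\rad(y)$, and $\rad(x^n)=\rad(x)$ for $n\geq1$. The $abc$-conjecture for $K$ \cite{Elkies}, applied to $t+(1-t)=1$, gives for each $\epsilon>0$ a constant $B(\epsilon)\geq0$ such that
\begin{equation}\label{eq:abc}
h(t)\leq(1+\epsilon)\big(\rad(t)+\rad(1/t)+\rad(1-t)\big)+B(\epsilon)\qquad\text{for all }t\in K\setminus\{0,1\}.
\end{equation}
For Theorem \ref{thm:main} we need only $\epsilon=1$. Put $B=B(1)$ and
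\[
A=2+\frac{h(\alpha)+\log4}{h_0},\qquad C_1=1-\frac1{8A},\qquad C_2=18A+\frac{2B}{h_0}+|\delta_K|.
\]
The choice of $A$ ensures that
\begin{equation}\label{eq:A}
2h(X)+h(\alpha)+\log4\leq Ah(X)\qquad\text{for all $X\in K$ with $h(X)>0$.}
\end{equation}

The $abc$-conjecture enters only through the following result.

\begin{prop}\label{prop:abc}
Let $X,u\in K^*$ satisfy $h(X)>0$ and $h(u)\leq Ah(X)$, and let $e,p>C_2$ be integers. If $g\in K[x]$ is a monic factor of $x^e-u$ with $\deg g\geq C_1e$, then $g(X)$ is not a $p$th power in $K$. In particular, $g(X)\neq0$.
\end{prop}

\begin{proof}
Suppose that $g(X)=z^p$ with $z\in K$. Then $X^e-u=z^pw$, where $w$ is the value at $X$ of $(x^e-u)/g(x)$. Each root $\rho$ of $x^e-u$ has $h(\rho)=h(u)/e\leq h(X)$, so $h(X-\rho)\leq Ah(X)$ by \eqref{eq:A}. Now $z^p$ is a product of at most $e$ of the numbers $X-\rho$, and $w$ is a product of at most $e/(8A)$ of them. Since $p>8A$, we get
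\[
h(z)\leq\frac{eA}{p}h(X)\leq\frac e8h(X)\qquad\text{and}\qquad h(w)\leq\frac e8h(X).
\]
Put $t=X^e/u$, so that $1-t=-z^pw/u$. We have $h(t)\geq eh(X)-h(u)>0$, and so $t\neq0,1$. Moreover $\rad(t)$ and $\rad(1/t)$ are each at most $h(X)+h(u)$, while $\rad(1-t)\leq h(z)+h(w)+h(u)$. Hence \eqref{eq:abc} gives
\begin{align*}
eh(X)\leq h(t)+h(u)&\leq4h(X)+7h(u)+2h(z)+2h(w)+B\\
&\leq\Big(4+7A+\frac B{h_0}+\frac e2\Big)h(X).
\end{align*}
Thus $e\leq8+14A+2B/h_0\leq C_2$, a contradiction.
\end{proof}

Next we recall how perfect powers govern irreducibility. We use Capelli's theorem \cite[Chapter VI, Theorem 9.1]{Lang}: if $d$ is odd and an element $a$ of a field is not a $p$th power for any prime $p\mid d$, then $x^d-a$ is irreducible over that field.

\begin{prop}\label{prop:test}
Let $f(x)=x^d+c\in K[x]$ with $d$ odd, and let $G\in K[x]$ be monic and irreducible. If $G(c)$ is not a $p$th power in $K$ for any prime $p\mid d$, then $G\circ f$ is irreducible over $K$.
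\end{prop}

\begin{proof}
Let $\beta$ be a root of $G$. The norm of $c-\beta$ from $K(\beta)$ to $K$ is $G(c)$, so $\pm(c-\beta)$ is not a $p$th power in $K(\beta)$ for any prime $p\mid d$. By Capelli's theorem, $f(x)-\beta$ is irreducible over $K(\beta)$. Any of its roots is therefore a root of $G\circ f$ of degree $d\cdot\deg G$ over $K$.
\end{proof}

The last ingredient is the factorization of a binomial. We write $\mu_d$ for the group of $d$th roots of unity in $\overline K$.

\begin{lem}\label{lem:binomial}
Let $d$ be odd and prime to $\delta_K$, and let $b\in K^*$. Then there are a factorization $d=mr$ and an element $y\in K$ with $y^m=b$ such that the monic irreducible factors of $x^d-b$ over $K$ are
\[
g_a(x)=\prod_{\zeta\text{ of order }a}(x^r-\zeta y)\qquad\text{for }a\mid m.
\]
Moreover, $m$ is the largest divisor of $d$ for which $b$ is an $m$th power in $K$.
\end{lem}

\begin{proof}
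Let $L=K(\mu_d)$. No prime ramifies in $K\cap\mathbb Q(\mu_d)$, so this field is $\mathbb Q$ and $\Gal(L/K)=(\mathbb Z/d\mathbb Z)^*$. The group $\Gal(\overline K/L)$ acts on the roots of $x^d-b$ as multiplication by the elements of a subgroup $\mu_r\subseteq\mu_d$. So, with $m=d/r$, the irreducible factors of $x^d-b$ over $L$ are the binomials $x^r-y$, where $y$ runs over the $m$th roots of $b$.

Let $\sigma\in\Gal(L/K)$ act on $\mu_d$ by squaring. For such a $y$ and for $\zeta\in\mu_m$, we have $\sigma(y)/y\in\mu_m$ and $\sigma(\zeta y)/(\zeta y)=\zeta\cdot\sigma(y)/y$. Hence $\sigma$ fixes exactly one $m$th root $y$ of $b$. As $\Gal(L/K)$ is abelian, $\sigma$ also fixes every conjugate of this $y$, and so $y\in K$. Consequently $x^r-\zeta y$ and $x^r-\zeta'y$ are conjugate over $K$ exactly when $\zeta$ and $\zeta'$ have the same order, which gives the factorization.

Finally, if $b=v^\ell$ with $v\in K$ and $\ell\mid d$, then $x^{d/\ell}-v$ divides $x^d-b$. Its degree is therefore a multiple of $r$, so $\ell\mid m$.
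\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (2), $d$ is odd, prime to $\delta_K$, and larger than $C_2$. Put $b=\alpha-c$, so that $f(x)-\alpha=x^d-b$ and $h(b)>0$. If $X\in K$ and $h(X)\geq h(c)$, then
\[
h(f(X))\geq dh(X)-h(c)-\log2\geq(d-A)h(X)\geq h(X).
\]
Since $f(0)=c$, it follows that $h(f^n(0))\geq h(c)>0$ for all $n\geq1$. So \eqref{eq:A} gives
\begin{equation}\label{eq:orbit}
h(b)+h(c)+\log2\leq2h(c)+h(\alpha)+\log4\leq Ah(f^n(0))\qquad\text{for all }n\geq1.
\end{equation}
Let $g=g_a$ be one of the factors in Lemma \ref{lem:binomial}. We claim that $g(f^n(0))$ is not a $p$th power in $K$ for any $n\geq1$ and any prime $p\mid d$.

Suppose first that $\deg g>1$. Then $g$ divides $x^e-u$, where $e=ar$ and $u=y^a$. Here $e>1$ divides $d$, so $e>C_2$. Also $\deg g/e=\varphi(a)/a\geq\varphi(d)/d>C_1$ and $h(u)\leq h(b)$. In view of \eqref{eq:orbit}, the claim is Proposition \ref{prop:abc} with $X=f^n(0)$.

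Suppose next that $g(x)=x-\gamma$. Then $\gamma^d=\alpha-c$, and so
\begin{equation}\label{eq:linear}
g(f(0))=(-\gamma)^d-(\gamma-\alpha),\qquad g(f^{n+1}(0))=f^n(0)^d-(\gamma-c)\quad(n\geq1).
\end{equation}
Both expressions have the form $X^d-u$, and we apply Proposition \ref{prop:abc} to the whole binomial $x^d-u$. In the first, $h(X)=h(b)/d>0$ and $h(u)\leq Ah(X)$ by \eqref{eq:A}, while $u\neq0$ because $f(\gamma)=\alpha\neq f(\alpha)$. In the second, $h(u)\leq Ah(X)$ by \eqref{eq:orbit}, while $u=-g(f(0))$ is nonzero by the first. This proves the claim.

By induction on $n$, Proposition \ref{prop:test} with $G=g\circ f^{n-1}$ now shows that $g\circ f^n$ is irreducible for every $n\geq0$. Therefore
\[
f^n(x)-\alpha=\prod_{a\mid m}g_a\big(f^{n-1}(x)\big)
\]
is a factorization into $\tau(m)\leq\tau(d)$ irreducible polynomials.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:anyC1}]
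Given $C_1\in(0,1)$, choose $\epsilon>0$ with $\theta=(1+\epsilon)^2(1-C_1)<1$. We repeat the proof above with a larger $C_2$. Only the estimate in Proposition \ref{prop:abc} needs attention, and only in the instances where it was applied.

In those instances $w=1$ unless $g=g_a$ with $a>1$. In that case $m>C_2$, so \eqref{eq:orbit} gives $Ah(X)\geq h(b)=mh(y)>C_2h_0$. Hence, for $C_2$ large,
\[
h(X-\rho)\leq(1+A/e)h(X)+\log2\leq(1+\epsilon)h(X).
\]
Thus $h(w)\leq(1+\epsilon)(1-C_1)eh(X)$ in every instance, and $h(z)\leq eAh(X)/p$ as before. Using \eqref{eq:abc} with this $\epsilon$ and dividing by $eh(X)$, we obtain
\[
1\leq\theta+\frac{(1+\epsilon)A}{p}+\frac{A+(1+\epsilon)(2+3A)+B(\epsilon)/h_0}{e}.
\]
Since $e,p>C_2$, this is false once $C_2$ is large in terms of $K$, $\alpha$ and $C_1$.
\end{proof}

\section{Function Fields}
Let $K$ be as in Theorem \ref{thm:ff}. Extending the constant field changes neither heights nor the genus, and it cannot lower the number of irreducible factors. We may therefore take the constant field to be algebraically closed. For $x\in K^*$, the height $h(x)$ is now the degree of $x$, and we let $\rad(x)$ be the number of its distinct zeros. The height extends to $\overline K$, and the elementary inequalities for $h$ and $\rad$ in Section \ref{sec:proofs} remain true, with $h_0=1$ as a lower bound for the positive heights on $K$. Mason's theorem \cite[Chapter I]{Mason} states that every nonconstant $t\in K$ satisfies
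\[
h(t)\leq\rad(t)+\rad(1/t)+\rad(1-t)+2g_K-2.
\]

\begin{proof}[Proof of Theorem \ref{thm:ff}]
By Mason's theorem, \eqref{eq:abc} holds with $B=2g_K$. So Proposition \ref{prop:abc} and the inequality \eqref{eq:orbit} hold with the same proofs for $A=2+h(\alpha)+\log4$ and $C_2=18h(\alpha)+4g_K+61$, which is at least $18A+2B$. Proposition \ref{prop:test} is also unchanged.

Since $\mu_d\subset K$, the first paragraph of the proof of Lemma \ref{lem:binomial} shows that $f(x)-\alpha$ is a product of $m\leq d$ irreducible binomials $g(x)=x^r-u$, where $d=mr$ and $u^m=\alpha-c$. We check that $g(f^n(0))$ is not a $p$th power for $n\geq1$ and primes $p\mid d$. If $r>1$, this is Proposition \ref{prop:abc} with $e=r$ and $X=f^n(0)$. If $r=1$, it follows from \eqref{eq:linear} exactly as before. By Proposition \ref{prop:test}, every $g\circ f^n$ is irreducible, and so $f^n(x)-\alpha$ has $m$ irreducible factors for all $n\geq1$.
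\end{proof}

\end{document}
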